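\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The number of infinite products in formulas for rank differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a formula of Atkin--Swinnerton-Dyer type for an $M_2$-rank difference or a Dyson rank difference modulo $\ell$ must contain $\gg\ell^{1/3-\varepsilon}$ infinite products, whatever their level. For the generating function of $p(\ell n+d)$, and for the dissections of any modular form or mock theta function with a pole at a cusp, the bound is $\ell^{1/2-\varepsilon}$.
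\end{abstract}

\maketitle

\section{Introduction}
A partition of $n$ is a way of writing $n$ as an unordered sum of positive integers, and $p(n)$ counts these partitions. Ramanujan found that
\begin{equation}\label{ram}
\sum_{n\ge0}p(5n+4)q^n=5\frac{(q^5;q^5)_\infty^5}{(q;q)_\infty^6},
\end{equation}
where $(a_1,\dots,a_j;q)_\infty=\prod_{n\ge0}(1-a_1q^n)\cdots(1-a_jq^n)$. To explain the factor $5$, Dyson \cite{Dy} introduced the rank of a partition, its largest part minus its number of parts. For a partition without repeated odd parts, Berkovich and Garvan \cite{BG} defined the $M_2$-rank in the same way, after halving the largest part and rounding up.

For either statistic, let $N(s,\ell,n)$ count the relevant partitions of $n$ on which it is congruent to $s$ modulo $\ell$, and put
$$
R_{st}(d)=\sum_{n\ge0}\bigl(N(s,\ell,\ell n+d)-N(t,\ell,\ell n+d)\bigr)q^n .
$$
By symmetry it is enough to take $0\le s<t\le\ell/2$. Atkin and Swinnerton-Dyer \cite{ASD} evaluated these series for Dyson's rank and $\ell=5,7$. Lovejoy and Osburn \cite{LO} treated the $M_2$-rank for $\ell=3,5$, and each of their thirteen formulas has at most one Lambert series term and at most one further infinite product. They observed that such formulas grow complicated as $\ell$ increases, and asked about $\ell=7$.

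Later work has borne out their observation. Rank differences are modular forms up to explicit Lambert series \cite{BO,BOR,Ga2,HM,JS}, but the known expressions for the modular parts are long. In Jennings-Shaffer's solution of the case $\ell=7$ \cite{JS}, a single component has more than forty products. For Dyson's rank modulo $11$, $13$, $17$ and $19$ see \cite{AH,Ga2,GS}. Analogues of \eqref{ram} were given by Kolberg \cite{Ko}, and there are algorithms which search for them \cite{CDZ,Ra}. All of this bounds the length of a formula from above. Infinite products satisfy many linear relations, so a long formula might always have a short equivalent of higher level, and we know of no earlier result which excludes this. In this paper we show that the length must grow like a power of $\ell$.

We first say which formulas are allowed. Let $q=e(\tau)=e^{2\pi i\tau}$, with $\tau$ in the upper half-plane $\HH$ and $y=\im\tau$. A \emph{modular form} has weight in $\frac12\Z$, is holomorphic on $\HH$ and meromorphic at the cusps, and transforms with a multiplier of finite order under some subgroup of finite index in $\SL$. It is \emph{holomorphic} if it has no poles at the cusps. A \emph{product} is a modular form with no zeros in $\HH$. This includes all eta quotients and generalized eta quotients, with their usual powers of $q$, of any level, with any number of factors, and with or without roots of unity. A \emph{formula of size $(r,w)$} in weight $k$ is an expression
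\begin{equation}\label{formula}
u_1g_1+\dots+u_rg_r\qquad(r\ge1,\ w\ge 0)
\end{equation}
with all terms of weight $k$, where the $u_i$ are products and the $g_i$ are holomorphic modular forms of weight at most $w$. The case $w=0$ is a linear combination of $r$ products.

A \emph{Lambert term of level $Q$} is a function
$$
\frac{g(\tau)}{(z,q^h/z,q^h;q^h)_\infty},
$$
where $h\mid Q$, $z$ is a root of unity times a rational power of $q$, and $g$ is any holomorphic function on $\HH$ which is $O(y^{-C})$ for some $C$ as $y\to0$. The terms in \cite{LO} which are not products are Lambert terms of level $4\ell$.

\begin{thm}\label{ranks}
Let $\ell\ge2$, $0\le s<t\le\ell/2$ and $0\le d<\ell$. Put $\kappa=-1/8$ for the $M_2$-rank and $\kappa=-1/24$ for Dyson's rank. Let $\mathcal L$ be any finite sum of Lambert terms of level $Q$. If $q^{(d+\kappa)/\ell}R_{st}(d)-\mathcal L$ has a formula of size $(r,w)$ in weight $1/2$, then for every $\varepsilon>0$
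$$
r(r^2+w)\gg_\varepsilon \ell\,(\ell Q)^{-\varepsilon}.
$$
\end{thm}

Thus if $Q$ is at most a fixed power of $\ell$, every rank difference modulo $\ell$ needs $\gg\ell^{1/3-\varepsilon}$ products, however many Lambert terms are used. When the series being dissected does not itself depend on $\ell$, the exponent improves. For $f=\sum a(n)q^{n+\kappa}$ write
$$
f_{\ell,d}=\sum_na(\ell n+d)q^{n+(d+\kappa)/\ell}.
$$

\begin{thm}\label{general}
Let $f=\sum a(n)q^{n+\kappa}$ be a modular form or a mock theta function of weight $k$. Suppose that its completion transforms with a multiplier under $\Gamma(M)$ and has a pole at some cusp. Let $\gcd(\ell,M)=1$, let $d\in\Z$, and let $\mathcal L$ be any finite sum of Lambert terms of level $Q$. If $f_{\ell,d}-\mathcal L$ has a formula of size $(r,w)$ in weight $k$, then
$$
r(r+w)\gg_{f,\varepsilon}\ell\,(\ell Q)^{-\varepsilon}.
$$
Conversely, if $f$ is modular and $4\le\sqrt\ell\le w\le\ell$, then $f_{\ell,d}$ has a formula of size $(r,w)$ with $r(r+w)\ll_f\ell$.
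\end{thm}

The pole cannot be dispensed with: for a prime $\ell\ge5$, each $\eta_{\ell,d}$ is a sum of at most two Jacobi triple products. Taking $f=1/\eta$ and $M=1$ gives the following. The upper bound in it comes from \eqref{filter} below.

\begin{cor}\label{part}
The least number $r$ of products of weight $-1/2$ of which
$\sum_np(\ell n+d)q^{n+(24d-1)/(24\ell)}$ is a linear combination satisfies
$$
\ell^{1/2-\varepsilon}\ll_\varepsilon r\le\ell
$$
for all $\ell\ge1$ and all $d$. In particular, only finitely many progressions admit an identity like \eqref{ram} with a given number of terms.
\end{cor}

The proofs have two parts. First, the logarithmic derivative of a product is essentially a holomorphic form of weight $2$, however complicated the product may be. Hence a short formula gives a modular differential equation of small order and weight. This step adapts the method of shifted derivatives, which Kayal, Koiran, Pecatte and Saha \cite{KKPS} used for sums of powers of polynomials. Second, at many cusps a dissected series has a pole of order about $\ell$ with a very simple leading part. The differential operator must nearly annihilate all of these leading parts. We show that this fails at one cusp, which is chosen according to the operator. Neither part depends on the level of the products.

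Section 2 fixes notation and recalls what is needed about Appell functions. Section 3 deals with sums of products, and Section 4 contains the two lemmas which rule out small differential equations. Theorems \ref{ranks} and \ref{general} are proved in Section 5.

\section{Preliminaries}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$ let $(F|_k\gamma)(\tau)=(c\tau+d)^{-k}F(\gamma\tau)$. We usually omit $k$. If $F$ is modular then $F|\gamma$ is a Laurent series in some $q^{1/h}$. Orders at cusps are always measured in powers of $q$.

If $\Gamma\subset\Gamma(2)$ has $n_\infty$ cusps and its image in $\mathrm{PSL}_2(\Z)$ has index $\iota$, then Riemann--Roch gives
\begin{equation}\label{dim}
\dim M_j(\Gamma)=\frac{(j-1)\iota}{12}+\frac{n_\infty}2\qquad(j\ge2\text{ even}),
\end{equation}
and $n_\infty\le\iota$. The Serre derivative in weight $k$ is
$$
\partial=q\frac{d}{dq}-\frac k{12}E_2=\eta^{2k}\circ q\frac d{dq}\circ\eta^{-2k}.
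$$
It raises the weight by $2$, and $\partial^n$ is its iterate. An \emph{operator of type $(K,W)$}, where $W\ge2K\ge4$ and $W$ is even, is a nonzero operator
$$
D=\sum_{n=0}^KB_n\partial^n,\qquad B_n\in M_{W-2n}(\Gamma),
$$
for some $\Gamma$ of finite index. Put $D^\gamma=\sum(B_n|\gamma)\partial^n$. For every holomorphic $\psi$ on $\HH$ and all $\gamma,\rho\in\SL$ we have
\begin{equation}\label{cov}
(D^\gamma\psi)|_{k+W}\rho=D^{\gamma\rho}(\psi|_k\rho).
\end{equation}

We need one standard fact from function theory. Let $\Delta(\varrho)$ be the closed disc of radius $\varrho$ about a fixed point.

\begin{lem}\label{factor}
Let $f$ be holomorphic with $|f|\le H$ on $\Delta(1/4)$, and suppose that $\max_{\Delta(1/8)}|f|\ge He^{-\Lambda}$, where $\Lambda\ge1$. Then $f$ has $O(\Lambda)$ zeros $z_j$ in $\Delta(1/5)$, and $f=He^g\prod_j(\tau-z_j)$ with $\re g$, $g'$, $g''$ all $O(\Lambda)$ on $\Delta(1/6)$.
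\end{lem}

\begin{proof}
The Blaschke factor of $\Delta(1/4)$ belonging to a point of $\Delta(1/5)$ is bounded on $\Delta(1/8)$ by an absolute constant less than $1$. This bounds the number of zeros. The maximum principle gives $\re g\le O(\Lambda)$ on $\Delta(1/5)$, and $\re g\ge-\Lambda$ at a point of $\Delta(1/8)$. Now apply Harnack's inequality and the derivative estimates for harmonic functions.
\end{proof}

Next we recall Zwegers' Appell functions \cite{Zw}. Let
\begin{align*}
A_\nu(u,v;\tau)&=e(\nu u/2)\sum_{n\in\Z}\frac{(-1)^{\nu n}q^{\nu n(n+1)/2}e(nv)}{1-e(u)q^n},\\
\vartheta(v;\tau)&=\sum_{n\in\frac12+\Z}q^{n^2/2}e\bigl(n(v+\tfrac12)\bigr),\\
\mathcal R(u;\tau)&=\sum_{n\in\frac12+\Z}\Bigl(\operatorname{sgn}n-\operatorname{erf}\bigl((n+\tfrac{\im u}{y})\sqrt{2\pi y}\bigr)\Bigr)(-1)^{n-1/2}q^{-n^2/2}e(-nu).
\end{align*}
With $v_j=v+j\tau+(\nu-1)/2$, the completion of $A_\nu$ is
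\begin{equation}\label{hatA}
\widehat A_\nu(u,v;\tau)=A_\nu(u,v;\tau)+\frac i2\sum_{j=0}^{\nu-1}e(ju)\,\vartheta(v_j;\nu\tau)\,\mathcal R(\nu u-v_j;\nu\tau).
\end{equation}
Zwegers proved that $\widehat A_\nu$ transforms like a Jacobi form of weight $1$ whose index is the quadratic form $uv-\nu u^2/2$. We use this in the following shape. For real row vectors $\mathbf x=(\lambda,\lambda')\notin\Z^2$ and $\mathbf a=(\alpha,\alpha')$ put
$$
\mathcal A[\mathbf x,\mathbf a](\tau)=q^{\lambda\alpha-\nu\lambda^2/2}\widehat A_\nu(\lambda\tau+\lambda',\alpha\tau+\alpha';\tau).
$$
Then, up to constant factors of modulus $1$, this function depends only on $\mathbf x$ and $\mathbf a$ modulo $\Z^2$, and
\begin{equation}\label{jacobi}
\mathcal A[\mathbf x,\mathbf a]|_1\gamma=\mathcal A[\mathbf x\gamma,\mathbf a\gamma]\qquad(\gamma\in\SL).
\end{equation}
Let $\alpha_j=(\alpha+j)/\nu$. If $|\lambda-\alpha_j|\le1/2$, then the inequality $1-\operatorname{erf}x\le e^{-x^2}$ for $x\ge0$ shows that the $j$th summand in \eqref{hatA} contributes at most
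\begin{equation}\label{corr}
\bigl|q^{\nu\alpha_j^2/2}\vartheta(v_j;\nu\tau)\bigr|\sum_{n\in\frac12+\Z}|q|^{\nu(n+\lambda-\alpha_j)^2/2}
\end{equation}
in absolute value to $\mathcal A[\mathbf x,\mathbf a]$.

Finally, for real $u\notin\Z$, let $G_u(\tau)$ be $q^\kappa$ times the generating function in which a partition of $n$ is counted with weight $e(u\cdot\mathrm{rank})q^n$. Then $G_u=G_{-u}$, and by \cite{Ga1} and \cite{JS,LO},
\begin{equation}\label{G}
G_u(\tau)=(1-e(u))\,e(-\nu u/2)\,\frac{A_\nu(u,\alpha m\tau+\alpha';m\tau)}{\Theta(\tau)}
\end{equation}
with the following data.
$$
\begin{array}{l|cccc}
&\nu&m&(\alpha,\alpha')&\Theta\\ \hline
M_2\text{-rank}&2&2&(-\frac12,-\frac12)&\eta(\tau)\eta(4\tau)/\eta(2\tau)\\
\text{Dyson's rank}&3&1&(-1,0)&\eta(\tau)
\end{array}
$$
In the first case the order of $\Theta$ at a cusp $a/c$ is $1/32$, $0$ or $1/8$ according as $\gcd(c,4)$ is $1$, $2$ or $4$. In the second it is always $1/24$.

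\section{Sums of Infinite Products}
We begin by passing from a formula to a differential equation.

\begin{lem}\label{ode}
If $F$ has a formula of size $(r,w)$, then $DF=0$ for an operator $D$ of type $(K,W)$ with $K=2r$ and $W\le8r+w+14$.
\end{lem}

\begin{proof}
Move powers of $\eta$ from $u_i$ to $g_i$ in \eqref{formula} so that all $g_i$ have the same even weight $w'\le w+2$. Choose $\Gamma\subset\Gamma(2)$ under which all $u_i$ transform and on which all $g_i$ have trivial multiplier. Since $u_i$ has no zeros, $\partial u_i/u_i\in M_2(\Gamma)$. By induction, $\partial^n(u_ig_i)=u_ig_{i,n}$ with $g_{i,n}\in M_{w'+2n}(\Gamma)$.

Put $W=4K+w'+12$. It suffices to find $B_n\in M_{W-2n}(\Gamma)$, not all zero, with $\sum_nB_ng_{i,n}=0$ for each $i$. By \eqref{dim}, this linear system has at least $(K+1)(2K+w'+11)\iota/12$ unknowns and at most $r(4K+2w'+17)\iota/12$ equations. The first number is the larger.
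\end{proof}

In the other direction, the base-point-free pencil trick produces formulas.

\begin{lem}\label{upper}
Let $F$ be a modular form of weight $k$ whose poles have order at most $T$, where $T\ge1$. For every $w\ge4$ it has a formula of size $(r,w)$ with $r\ll_k1+T/w$.
\end{lem}

\begin{proof}
For a suitable integer $n\ll_kT$ and some $\Gamma\subset\Gamma(2)$ we have $\eta^nF\in M_{j_0}(\Gamma)$, with $j_0\ll_kT$ even. Let $h=\lfloor w/4\rfloor$. The powers $P_1=\theta_2^{4h}$ and $P_2=\theta_3^{4h}$ of the Jacobi theta constants are products in $M_{2h}(\Gamma)$ which vanish at no common cusp. So the map $(g_1,g_2)\mapsto P_1g_1+P_2g_2$ from $M_{j-2h}(\Gamma)^2$ to $M_j(\Gamma)$ has kernel isomorphic to $M_{j-4h}(\Gamma)$. By \eqref{dim} it is onto when $j\ge4h+2$. After $i\le j_0/(2h)$ such reductions, $\eta^nF=\sum_{a=0}^iP_1^aP_2^{i-a}g_a$ with each $g_a$ of weight at most $4h$.
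\end{proof}

\section{Two Lemmas}
In a disc coordinate centred at a point of $\HH$, a power of $q$ becomes a multiple of
$$
\Phi_x(z)=\exp\Bigl(\frac{xz}{1-z}\Bigr)=\sum_{n\ge0}L_n(x)z^n .
$$
The $L_n$ are Laguerre polynomials in $-x$, with nonnegative coefficients and leading term $x^n/n!$. Our first lemma says that a linear functional on $K$-jets cannot be small on all rotations of these functions, and that it stays large on a set of parameters of width about $K^{-1/2}$. The use of a maximal term in the proof is borrowed from the Wiman--Valiron method \cite{Ha}.

\begin{lem}\label{sample}
There are absolute constants $c_1,C_1>0$ with the following property. Let $K\ge2$, $X\ge C_1K$ and $b_0,\dots,b_K\in\mathbb C$, and put $\epsilon_K=c_1/(\sqrt K\log^2K)$. Then there are $x_0\in[X,eX]$ and $\theta_0\in\mathbb R$ such that
$$
\Bigl|\sum_{n=0}^Kb_ne^{in\theta}\,[z^n]\bigl(h(z)\Phi_x(z)\bigr)\Bigr|\ge e^{-2K}\max_n|b_n|
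$$
whenever $x\in\mathbb C$ and $\theta\in\mathbb R$ satisfy $|\log(x/x_0)|\le\epsilon_K$ and $|\theta-\theta_0|\le\epsilon_K$, and $h$ is holomorphic with $|h-1|\le c_1/\log K$ on $|z|\le C_1K/X$.
\end{lem}

\begin{proof}
Put $t_n=L_{n-1}/L_n$ for $1\le n\le K$, and $t_n=0$ for $n\le0$. The equation $(1-z)^2\Phi_x'=x\Phi_x$ gives $t_n=n/d_n$, where
$$
d_n=x+2(n-1)-(n-2)t_{n-1},\qquad d_{n+1}-d_n=2-t_n-(n-2)(t_n-t_{n-1}).
$$
For $|x|\ge12K$, induction on $n$ now gives $|d_n-x|\le3K$, $|d_{n+1}-d_n|\le3$ and
\begin{equation}\label{tn}
|t_n|\le2n/|x|,\qquad|t_n-t_{n-1}|\le4/|x| .
\end{equation}
By Cauchy's estimate, $xd_n'/d_n=1+O(K/|x|)$ for $|x|\ge 24K$. So if $C_1$ is large,
\begin{equation}\label{slope}
\Bigl|x\frac d{dx}\log\frac{L_n(x)}{L_{n-1}(x)}-1\Bigr|\le\frac12\qquad(|x|\ge X/2,\ 1\le n\le K).
\end{equation}

We may assume that some $b_n\ne0$. For real $x\ge X$, let $n(x)$ be an index maximizing $|b_n|L_n(x)$. It is nondecreasing in $x$ by \eqref{slope}. Let $J=\lceil\sqrt K\rceil$, and cut $[X,eX]$ into $J$ intervals of equal logarithmic length. For one of them, the values $n_1\le n_2$ of $n(x)$ at the endpoints differ by at most $J$. Let $x_0$ be its geometric midpoint, and put $a_n=|b_n|L_n(x_0)$ and $a=\max a_n$. Since $L_n(x_0)\ge1$, we have $a\ge\max|b_n|$. If $\delta_n$ is the distance from $n$ to $[n_1,n_2]$, then \eqref{slope} gives
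\begin{equation}\label{decay}
a_n\le a\exp\bigl(-\delta_n/(4J)\bigr).
\end{equation}
Let $I$ be the set of $n\in[0,K]$ with $\delta_n\le8J\log(20K)$, so that $|I|\ll\sqrt K\log K$. Choose $\theta_0$ to maximize the modulus of
$$
H(\theta)=\sum_{n\in I}b_nL_n(x_0)e^{in\theta},
$$
and call the maximum $S$. Then $S\ge a$.

Write $h=\sum h_jz^j$. The sum in the lemma equals
\begin{equation}\label{mult}
\frac{L_{n_1}(x)}{L_{n_1}(x_0)}e^{in_1(\theta-\theta_0)}\sum_{n=0}^Kb_nL_n(x_0)e^{in\theta_0}\mu_n\mu_n',
\end{equation}
where
$$
\mu_n=\frac{L_n(x)L_{n_1}(x_0)}{L_n(x_0)L_{n_1}(x)}e^{i(n-n_1)(\theta-\theta_0)},\qquad
\mu_n'=\sum_{j\ge0}h_jt_nt_{n-1}\cdots t_{n-j+1}.
$$
For sequences on $I$, let $\|\cdot\|$ be the supremum plus the total variation. This norm is submultiplicative. We have $\mu_{n_1}=1$, and $|\log(\mu_n/\mu_{n-1})|\le3\epsilon_K$ by \eqref{slope}. Hence $\|\mu-1\|\ll\epsilon_K|I|\ll c_1/\log K$. By \eqref{tn}, every shift of $(t_n)$ has norm at most $12K/X$. Cauchy's estimate for the coefficients of $h-1$ then gives $\|\mu'-1\|\le2c_1/\log K$, and likewise $|\mu_n'|\le2$ for all $n\le K$.

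By the bound for the Lebesgue constants, every partial sum of $H(\theta_0)$ is $O(S\log K)$. Summation by parts therefore shows that the terms of the sum in \eqref{mult} with $n\in I$ add up to $H(\theta_0)+O(c_1S)$. For small $c_1$ this has modulus at least $S/2$, and also $3\epsilon_K\le1/(8J)$. By \eqref{decay}, each of the at most $K$ other terms is bounded by
$$
2a\exp\Bigl(-\frac{\delta_n}{4J}+\frac{\delta_n+J}{8J}\Bigr)\le\frac a{4K}.
$$
So the sum in \eqref{mult} has modulus at least $a/4$. The factor in front of it has modulus at least $e^{-2K\epsilon_K}\ge e^{-K}$, and the lemma follows.
\end{proof}

The second lemma is the heart of the paper. Let $M\ge1$ and $N\ge2$ be coprime, and let $\gcd(a_0,c_0,M)=1$. Call $\gamma\in\SL$ \emph{admissible} if its first column $(a,c)$ satisfies
$$
(a,c)\equiv(a_0,c_0)\pmod M,\qquad\gcd(c,N)=1.
$$

\begin{lem}\label{key}
Let $T\ge2$ and $0<\delta<1$. Let $F$ be a modular form of weight $k$ which is annihilated by an operator $D$ of type $(K,W)$. Suppose that for every admissible $\gamma$
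\begin{equation}\label{top}
F|\gamma=C_\gamma q^{-T}\bigl(p_\gamma+O(q^{\delta T})\bigr),
\end{equation}
where $C_\gamma\neq0$ and $p_\gamma$ is a polynomial in some $q^{1/h}$.
\begin{enumerate}
\item[(i)] If every $p_\gamma=1$, then $KW\gg T(NT)^{-\varepsilon}$.
\item[(ii)] If every $p_\gamma$ satisfies $|p_\gamma|\le T^6$ on $\HH$ and $|p_\gamma|\ge1/2$ for $y\ge\log^2T$, then $K(K^2+W)\gg T(NT)^{-\varepsilon}$.
\end{enumerate}
The implied constants depend only on $k$, $M$, $\delta$ and $\varepsilon$.
\end{lem}

\begin{proof}
Put $V=W$ in case (i) and $V=K^2+W$ in case (ii). Let $U=(NT)^{\varepsilon/20}$. The claim is trivial for bounded $T$, so we take $T$ large, assume that $KV\le TU^{-20}$, and seek a contradiction. Note that $U$ exceeds any fixed power of $\log T$, that $U,K,V\le T$, and that
\begin{equation}\label{X}
X:=\frac T{U^2K}\ge U^{18}V .
\end{equation}

\emph{Step 1: an upper bound at every admissible cusp.}
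There are finitely many functions $B_n|\gamma$ with $\gamma\in\SL$. Each is periodic and bounded on $y\ge1/2$, and attains its maximum modulus there on the line $y=1/2$. Scale $D$ so that the largest of these maxima is $1$. Say that it is attained by $B=B_{n_0}|\sigma$ at $\tau_0$, where $\im\tau_0=1/2$. Moving $\tau$ into the standard fundamental domain shows that
\begin{equation}\label{Bn}
|(B_n|\gamma)(\tau)|\le y^{-W}\qquad(y\le1,\ \gamma\in\SL).
\end{equation}

For admissible $\gamma$ put $Z_\gamma=q^TD^\gamma(q^{-T}p_\gamma)$. Since $D^\gamma(F|\gamma)=0$, \eqref{top} shows that $Z_\gamma$ is a power series in some $q^{1/h}$ of order at least $\delta T$. On the line $y=1/T$ we have $|Z_\gamma|\le T^{O(W)}$. This follows from \eqref{Bn}, the bound $E_2\ll y^{-2}$, and Cauchy's estimate on $K$ nested discs of radius at most $1/(2T)$. The maximum principle for $q^{-\delta T}Z_\gamma$ gives
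\begin{equation}\label{small}
|Z_\gamma(\tau)|\le T^{O(W)}e^{-2\pi\delta Ty}\qquad(y\ge1/T).
\end{equation}

\emph{Step 2: choice of a point.}
Consider the coprime pairs $(c,d)$ with $|c\tau_0+d|\le6U\sqrt K$. For each, fix $\rho\in\SL$ with bottom row $(c,d)$. Let $\mathcal S$ be the set of those $\rho$ for which $\sigma\rho^{-1}$ is admissible. Then $|\mathcal S|\ll U^2K$. For $\rho\in\mathcal S$ put $f_\rho(\tau)=p_{\sigma\rho^{-1}}(\rho\tau)$. Centre the discs $\Delta(\varrho)$ at $\tau_0$. We shall find $\tau_1\in\Delta(1/8)$ with
\begin{equation}\label{point}
|B(\tau_1)|\ge T^{-O(W)},\qquad|f_\rho(\tau_1)|\ge T^{-O(U^3K)}\quad(\rho\in\mathcal S).
\end{equation}
In case (i) take $\tau_1=\tau_0$.

In case (ii), let $\tau_*=\rho\tau_0$, so that $(U^2K)^{-1}\ll\im\tau_*\le2$. Regard $p_{\sigma\rho^{-1}}$ as a function of $z=(\tau-\tau_*)/(\tau-\bar\tau_*)$. It is bounded by $T^6$ on $|z|<1$. It has modulus at least $1/2$ at $\tau=\re\tau_*+i\log^2T$, where $\log(1/|z|)\ge2\im\tau_*/\log^2T$. The disc $|z|\le1/9$ lies in $\rho\Delta(1/8)$. So the three circles theorem gives
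$$
\max_{\Delta(1/8)}|f_\rho|\ge T^6\exp\bigl(-O(U^2K\log^3T)\bigr).
$$
Thus Lemma \ref{factor} applies to $f_\rho$ with $\Lambda=U^3K$. By \eqref{Bn} it also applies to $B$, with $H=4^W$ and $\Lambda=2W$.

The total number of zeros $z_j$ of all these functions in $\Delta(1/5)$ is at most some $n_*\asymp U^5V$. Remove from $\Delta(1/8)$ a disc of radius $1/(100\sqrt{n_*})$ about each of them. More than half of the area remains, and the mean of $\sum_j|\tau-z_j|^{-2}$ over the remainder is $O(n_*\log n_*)$. We may therefore choose $\tau_1\in\Delta(1/8)$ with
$$
\sum_j|\tau_1-z_j|^{-2}\le U^6V .
$$
Lemma \ref{factor} now gives \eqref{point}. Together with the Cauchy--Schwarz inequality, it also gives
\begin{equation}\label{logder}
(\log f_\rho)'(\tau_1)\ll U^5\sqrt{KV},\qquad(\log f_\rho)''(\tau)\ll U^6V
\end{equation}
for $|\tau-\tau_1|\le U^{-4}V^{-1/2}$.

\emph{Step 3: choice of a cusp.}
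Let $y_1=\im\tau_1$ and $\tau(z)=\tau_1+2iy_1z/(1-z)$. Define $b_0,\dots,b_K$ by
$$
(D^\sigma\phi)(\tau_1)=\sum_{n=0}^Kb_n\,[z^n]\phi(\tau(z))
$$
for all holomorphic $\phi$. The function
$$
\phi=\frac{\eta^{2k}}{n_0!}\Bigl(2\pi i\int_{\tau_1}^\tau\eta^4\Bigr)^{n_0}
$$
has $(D^\sigma\phi)(\tau_1)=B(\tau_1)\eta(\tau_1)^{2k+4n_0}$, and $|\phi(\tau(z))|\le e^{O(K)}$ for $|z|\le1/2$. Hence
\begin{equation}\label{bn}
\max_n|b_n|\ge T^{-O(W)}.
\end{equation}

Let $x_0$ and $\theta_0$ be given by Lemma \ref{sample} for these $b_n$ and for $X$. Choose $v_0\in\mathbb C$ with $4\pi Ty_1/|v_0|^2=x_0$ and $\bar v_0/v_0=e^{i\theta_0}$. Then $U\sqrt K\le|v_0|\le3U\sqrt K$. We claim that some $\rho\in\mathcal S$, with bottom row $(c,d)$, satisfies
\begin{equation}\label{v}
|v-v_0|\le U^{1/2},\qquad v=c\tau_1+d .
\end{equation}

The first column of $\sigma\rho^{-1}$ is $\sigma\binom{d}{-c}$. So we need a coprime pair $(c,d)$, in a prescribed primitive class modulo $M$, such that $\sigma_{21}d-\sigma_{22}c$ is coprime to $N$. By the sieve of Eratosthenes, every interval of length $C(M,\varepsilon)n^{\varepsilon/100}$ contains an integer which lies in a given class modulo $M$ and avoids one given class modulo each prime $p\mid n$ with $p\nmid M$. First choose $c$ in its class, coprime to $N$, and within $O(U^{1/5})$ of $\im v_0/y_1$. Then $0<|c|\le T$. Each prime $p\mid cN$ with $p\nmid M$ now excludes at most one class for $d$. So $d$ can be found within $O(U^{1/5})$ of $\re(v_0-c\tau_1)$. Finally $|c\tau_0+d|\le\frac43|v|\le6U\sqrt K$, which proves the claim.

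Put $x=4\pi Ty_1/|v|^2=4\pi T\im\rho\tau_1$ and $e^{i\theta}=\bar v/v$. By \eqref{v}, both $|\log(x/x_0)|$ and $|\theta-\theta_0|$ are $O(U^{-1/2}K^{-1/2})$, and so at most $\epsilon_K/2$.

\emph{Step 4: a lower bound at this cusp.}
Let $\gamma=\sigma\rho^{-1}$ and $\phi=(q^{-T}p_\gamma)|_k\rho$. By \eqref{cov},
\begin{equation}\label{transport}
(D^\sigma\phi)(\tau_1)=v^{-k-W}e(-T\rho\tau_1)Z_\gamma(\rho\tau_1).
\end{equation}
With $\zeta=e^{i\theta}z$, direct calculation gives
$$
c\tau(z)+d=v\,\frac{1-\zeta}{1-z},\qquad\rho\tau(z)=\rho\tau_1+\frac{2iy_1}{|v|^2}\,\frac\zeta{1-\zeta},
$$
and therefore
$$
\phi(\tau(z))=v^{-k}e(-T\rho\tau_1)\Bigl(\frac{1-z}{1-\zeta}\Bigr)^k\Phi_x(\zeta)f_\rho(\tau(z)).
$$
Let $|z|\le C_1K/X$. By \eqref{X} we have $z\ll U^{-18}$, and in case (ii) even $z\ll U^{-18}V^{-1/2}$. Put $\beta=2iy_1e^{-i\theta}(\log f_\rho)'(\tau_1)$, which is $0$ in case (i). In case (ii), \eqref{logder} and $K^2\le V$ give $\beta\ll U^5V/\sqrt K$, and Taylor's formula gives
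$$
\log\frac{f_\rho(\tau(z))}{f_\rho(\tau_1)}=\frac{\beta\zeta}{1-\zeta}+O\bigl((|\beta|+U^6V)|z|^2\bigr)=\frac{\beta\zeta}{1-\zeta}+O(U^{-30}).
$$
So in both cases $\beta/x\ll U^{-13}K^{-1/2}$ and
$$
\phi(\tau(z))=v^{-k}e(-T\rho\tau_1)f_\rho(\tau_1)\,h(\zeta)\,\Phi_{x+\beta}(\zeta),\qquad h=1+O(U^{-18}).
$$
Lemma \ref{sample} applies with $x+\beta$ in place of $x$. Combining it with \eqref{point}, \eqref{bn} and \eqref{transport}, and using $|v|\ge1$, we obtain
$$
|Z_\gamma(\rho\tau_1)|\ge e^{-2K}|f_\rho(\tau_1)|\max_n|b_n|\ge T^{-O(U^3W)}.
$$
But $x\ge X/2\ge4\pi$, so \eqref{small} gives $|Z_\gamma(\rho\tau_1)|\le T^{O(W)}e^{-\delta x/2}$. Hence $X\ll U^3W\log T$, contrary to \eqref{X}.
\end{proof}

\section{Proofs of Theorems \ref{ranks} and \ref{general}}
It remains to verify \eqref{top}. In this section, $O$-estimates for functions of $\tau$ refer to $y\to\infty$ with $\re\tau$ fixed, unless we say otherwise. They need no uniformity, because they serve only to identify terms of a Laurent series.

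For any $f=\sum a(n)q^{n+\kappa}$ we have
\begin{equation}\label{filter}
f_{\ell,d}(\tau)=\frac1\ell\sum_{j\bmod\ell}e\Bigl(-\frac{j(d+\kappa)}\ell\Bigr)f\Bigl(\frac{\tau+j}\ell\Bigr).
\end{equation}
Let $\gamma$ have first column $(a,c)$ with $\gcd(c,\ell)=1$, and write $\gcd(a+jc,\ell)=\ell/h_j$. Then $(\gamma\tau+j)/\ell=\gamma_j(\ell\tau/h_j^2+\beta_j)$, where $\beta_j\in\mathbb Q$ and $\gamma_j\in\SL$ has first column $\bigl((a+jc)h_j/\ell,\;ch_j\bigr)$. Thus
\begin{equation}\label{cusp}
(f_{\ell,d}|\gamma)(\tau)=\sum_{j\bmod\ell}C_j\,(f|\gamma_j)\Bigl(\frac{\ell\tau}{h_j^2}+\beta_j\Bigr)
\end{equation}
with nonzero constants $C_j$. Exactly one $j$ has $h_j=1$. We call its term the \emph{main term}.

The denominator of a Lambert term is, up to a constant and a power of $q$, a theta constant with rational characteristics evaluated at $h\tau$. Its order at $a/c$ is at most $\gcd(c,h)^2/(8h)$. So for a sum $\mathcal L$ of Lambert terms of level $Q$, and $c\ne0$,
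\begin{equation}\label{lambert}
\mathcal L|\gamma=O\bigl(y^C|q|^{-\gcd(c,Q)/8}\bigr).
\end{equation}

For the ranks we also need the principal parts of the functions $G_u$. Let $\nu$ and $m$ be as in \eqref{G}.

\begin{prop}\label{principal}
Let $\gamma\in\SL$ have first column $(a,c)$ with $c$ odd. Let $0<u<1$, and suppose that $uc\equiv\lambda\pmod1$ with $0<\lambda\le1/2$. If $\lambda>1/(2\nu)$, then $G_u|_{1/2}\gamma=O(1)$. Otherwise
$$
G_u|_{1/2}\gamma=C\xi\sin(\pi u)\,\frac{q^{-(1-2\nu\lambda)^2/(8\nu m)}}{1-\xi'q^{\lambda/m}}+O(1),
$$
where $|\xi|=|\xi'|=1$ and $C>0$ does not depend on $u$.
\end{prop}

\begin{proof}
Let $\widehat G_u$ be obtained from \eqref{G} by replacing $A_\nu$ with $\widehat A_\nu$. We estimate the difference by \eqref{corr}, with $\lambda=0$ and with $m\tau$ in place of $\tau$. By the triple product identity, each theta factor there is $0$ or $|\Theta(\tau)|$. So $\widehat G_u-G_u=O(y^{-1/2})$ as $y\to0$, and hence $(\widehat G_u-G_u)|_{1/2}\gamma=O(1)$.

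Write $m\gamma\tau=\gamma'\tau'$, where $\gamma'\in\SL$ has first column $(ma,c)$ and $\tau'=(\tau+h)/m$ with $h\in\Z$. Put $q_1=e(\tau')$. Then $\Theta|\gamma$ is a nonzero multiple of $q_1^{1/(8\nu)}(1+O(q_1^{1/2}))$. By \eqref{jacobi},
\begin{equation}\label{Ghat}
\widehat G_u|\gamma=C\xi\sin(\pi u)\,q_1^{-1/(8\nu)}\bigl(1+O(q_1^{1/2})\bigr)\,\mathcal A[(\lambda,*),(\alpha,*)](\tau'),
\end{equation}
where $\alpha$ may now be any number congruent to $(1-\nu)/2$ modulo $1$. Take $\alpha=(1-\nu)/2$ if $\lambda\le1/(2\nu)$, and $\alpha=(3-\nu)/2$ otherwise. Since $\nu\le3$, we then have $|\lambda-\alpha_j|\le1/2$ for $0\le j<\nu$. Moreover $\alpha_j-1/2$ is an odd multiple of $1/(2\nu)$. So \eqref{corr} is $O(|q_1|^{1/(8\nu)})$, and the correction terms contribute $O(1)$ to \eqref{Ghat}.

The $n$th summand of $A_\nu$ contributes to $\mathcal A$ a series in $q_1$ of order
$$
\lambda\Bigl(\alpha+\frac\nu2\Bigr)-\frac{\nu\lambda^2}2+\Bigl\{\frac{\nu n(n+1)}2+n\alpha+\max(0,-n-\lambda)\Bigr\}.
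$$
If $\lambda>1/(2\nu)$, the expression in braces is nonnegative and the rest is at least $5/(8\nu)$. So \eqref{Ghat} is $O(1)$. If $\lambda\le1/(2\nu)$, the expression in braces is at least $1$ for $n\neq0$. The summand $n=0$ is a unimodular multiple of $q_1^{\lambda/2-\nu\lambda^2/2}/(1-\xi'q_1^\lambda)$, which gives the stated term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ranks}]
We may assume that $\ell$ is large. We have $q^{(d+\kappa)/\ell}R_{st}(d)=f_{\ell,d}$, where
$$
f=\frac1\ell\sum_{b=1}^{\ell-1}\omega_bG_{b/\ell},\qquad\omega_b=\cos\frac{2\pi bs}\ell-\cos\frac{2\pi bt}\ell .
$$
We apply Lemma \ref{key}(ii) to $F=f_{\ell,d}-\mathcal L$, with $M=1$, $N=2\ell Q$, $\delta=1/2$ and
$$
T=\frac{(\ell-2\nu)^2}{8\nu m\ell}.
$$
Thus $T\sim\ell/32$ for the $M_2$-rank and $T\sim\ell/24$ for Dyson's rank. Let $\gamma$ be admissible.

Consider first the terms of \eqref{cusp} with $h_j\ge2$. The Appell function in \eqref{G} grows at most polynomially as $y\to0$. So, up to a power of $y$, these terms are controlled by the order of $\Theta$ at a cusp with denominator $ch_j$. From the orders listed in Section 2, they are $O(y^C|q|^{-\ell/128})$ for the $M_2$-rank and $O(y^C|q|^{-\ell/96})$ for Dyson's rank. In both cases they are $O(|q|^{-T/2})$. By \eqref{lambert}, so is $\mathcal L|\gamma$.

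In the main term, $b$ and $\ell-b$ contribute equally, so we may suppose that $bc\equiv n\pmod\ell$ with $1\le n\le\ell/2$. By Proposition \ref{principal}, the main term is $O(1)$ plus a sum of monomials with the negative exponents of the form
$$
-\frac{(\ell-2\nu n)^2}{8\nu m\ell}+\frac{in}m\qquad\Bigl(1\le n\le\frac\ell{2\nu},\ i\ge0\Bigr).
$$
There are at most $\ell^2$ such pairs $(n,i)$. Up to a common nonzero factor, the corresponding coefficient has modulus $|\omega_b|\sin(\pi b/\ell)\le2$. The pair $(1,0)$ has exponent $-T$, and all other exponents are at least $-T+1/8$. For this pair $b$ is coprime to $\ell$. Since $0<t\pm s<\ell$,
$$
|\omega_b|\sin\frac{\pi b}\ell=2\Bigl|\sin\frac{\pi b(t+s)}\ell\,\sin\frac{\pi b(t-s)}\ell\,\sin\frac{\pi b}\ell\Bigr|\ge\frac{16}{\ell^3}.
$$

Now $F$ has a formula, so it is modular and $F|\gamma$ is a Laurent series. We have therefore proved \eqref{top}, with $|p_\gamma-1|\le\ell^5|q|^{1/8}$ throughout $\HH$. For large $\ell$ this implies the hypotheses of Lemma \ref{key}(ii). With the operator from Lemma \ref{ode} we obtain
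$$
r(r^2+w)\gg K(K^2+W)\gg T(NT)^{-\varepsilon}.
$$
Since $\varepsilon$ is arbitrary, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\widehat f$ be the completion of $f$, so that $\widehat f=f$ if $f$ is modular. The difference $\widehat f-f$ is a period integral of a holomorphic modular form, and grows at most polynomially as $y\to0$. At each cusp, $\widehat f$ is a finite sum of negative powers of $q$ plus $O(1)$. Let $T_0>0$ be the largest order of a pole, and let it occur at the cusp $a_1/c_0$. We may take $c_0\ge1$. Choose $0<\delta\le1/2$ so that every other exponent at this cusp is at least $-(1-\delta)T_0$.

Replace $M$ by a power of itself, so large that $c\equiv c_0\pmod M$ implies $\gcd(c,M^n)\mid c_0$ for all $n$. Let $\ell$ be large, let $N$ be the largest divisor of $\ell Q$ coprime to $M$, and put $a_0=\ell a_1$ and $T=\ell T_0$.

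Let $\gamma$ be admissible. In the main term of \eqref{cusp}, choose the representative $j$ to be divisible by $M$. The first column of $\gamma_j$ is then congruent to $(a_1,c_0)$ modulo $M$, so $\gamma_j\infty$ is $\Gamma(M)$-equivalent to $a_1/c_0$. Hence the main term is $C_\gamma q^{-T}+O(|q|^{-(1-\delta)T})$ with $C_\gamma\ne0$. The other terms are $O(|q|^{-T/4})$. Since $\gcd(c,Q)\le c_0$, the same holds for $\mathcal L|\gamma$ by \eqref{lambert}. So the modular form $F=f_{\ell,d}-\mathcal L$ satisfies \eqref{top} with $p_\gamma=1$. Lemmas \ref{ode} and \ref{key}(i) give the lower bound.

If $f$ is modular, then \eqref{filter} shows that $f_{\ell,d}$ is a modular form whose poles have order at most $\ell T_0$. Lemma \ref{upper} gives a formula with $r\ll\ell/w$. For $w\ge\sqrt\ell$ this yields $r(r+w)\ll\ell$.
\end{proof}

\section{Concluding Remarks}
The short formulas of \cite{ASD} and \cite{LO} belong to small moduli, and no choice of products will extend them to large ones. We have not, however, determined the true order of growth when $w=0$. For $p(\ell n+d)$ it lies between $\ell^{1/2-\varepsilon}$ and $\ell$, and we expect the upper bound to be nearer the truth. Closing the gap needs another idea, since our argument does not distinguish $w=0$ from $w=r$, where Theorem \ref{general} is sharp up to $\ell^\varepsilon$. The further loss from $1/2$ to $1/3$ in Theorem \ref{ranks} comes only from the possible zeros of the polynomials $p_\gamma$, and finer information about them might remove it. Finally, Lemma \ref{key} uses nothing but principal parts. It should therefore apply to the crank and to the ranks of overpartitions, once the analogue of Proposition \ref{principal} has been worked out.

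\end{document}
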